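\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\Z{\mathbb{Z}}
\newcommand\RP{\mathbb{RP}}
\newcommand\CP{\mathbb{CP}}
\newcommand\twx{\mathbin{\widetilde{\times}}}
\newcommand\TT{\mathcal{T}}
\newcommand\CC{\mathcal{C}}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{TMain}{Theorem \ref{T:Main}}
\newtheorem*{CExotic}{Corollary \ref{C:Exotic}}
\newtheorem*{CSum}{Corollary \ref{C:Sum}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

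\begin{document}

\title{Efficient trisections detect exotic smooth structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trisection of a closed 4-manifold is \emph{efficient} if the genus of each of its three pieces equals the rank of the fundamental group. We prove that a homotopy $\RP^4$ with an efficient trisection is diffeomorphic to $\RP^4$, and that this trisection is unique up to diffeomorphism. Applied to the manifolds of Cappell--Shaneson, this has three consequences for closed smooth 4-manifolds: some admit no efficient trisection, trisection genus is not a homeomorphism invariant, and trisection genus is not additive under connected sum. All of the examples are nonorientable.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A closed 3-manifold\footnote{All \textbf{manifolds} are smooth, compact, and connected. They need not be orientable.} splits into two 1-handlebodies,\footnote{A \textbf{1-handlebody} of \textbf{genus} $k$ is a ball with $k$ 1-handles attached, orientably or not.} and Haken showed that the least genus of such a \emph{Heegaard splitting} is additive under connected sum \cite{haken}. Gay--Kirby found the corresponding decomposition of orientable 4-manifolds \cite{gk}. Rubinstein--Tillmann \cite{rt} and Miller--Naylor \cite{mn} extended it to nonorientable ones, and there are now analogues in every dimension \cite{rt,cmrz}.

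\begin{definition}\label{D:Tri}
A \emph{$(g;k_1,k_2,k_3)$-trisection} of a closed 4-manifold $X$ is a decomposition $X=X_1\cup X_2\cup X_3$ such that, whenever $\{i,j,l\}=\{1,2,3\}$:
\begin{itemize}
\item $X_i$ is a 4-dimensional 1-handlebody of genus $k_i$;
\item $H_i=X_j\cap X_l$ is a 3-dimensional 1-handlebody of genus $g$;
\item $\Sigma=X_1\cap X_2\cap X_3$ is a closed surface, and $\partial X_i=H_j\cup_\Sigma H_l$.
\end{itemize}
The \textbf{trisection genus} $g(X)$ is the least $g$ for which $X$ has such a trisection.
\end{definition}

Each $k_i$ is at least the rank of $\pi_1(X)$. Kindred measures the excess as follows \cite{kindred}.

\begin{definition}\label{D:Eff}
The \textbf{efficiency} of a trisection is $(1+\rank\pi_1(X))/(1+\max_ik_i)$. The trisection is \textbf{efficient} if this number is 1.
\end{definition}

Equivalently, a trisection is efficient when its genus attains the lower bound
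\begin{equation}\label{E:Bound}
g(X)\geq \chi(X)-2+3\rank\pi_1(X)
\end{equation}
of Chu--Tillmann \cite{ct}. Kindred constructs an efficient trisection of $T^4$, and efficient multisections of all odd-dimensional tori. He asks whether the efficient trisection of $T^4$ is unique, and whether an exotic $T^4$ could have one. Behind this lie three basic questions about closed 4-manifolds.

\begin{question}\label{Q:Eff}
Does every closed 4-manifold have an efficient trisection? That is, is (\ref{E:Bound}) always an equality?
\end{question}

\begin{question}\label{Q:Exotic}
Do homeomorphic closed 4-manifolds always have the same trisection genus?
\end{question}

\begin{question}\label{Q:Sum}
Is trisection genus additive under connected sum?
\end{question}

The right side of (\ref{E:Bound}) is additive and depends only on the homotopy type, so a positive answer to Question \ref{Q:Eff} would give positive answers to the other two. In dimension three the analogue of Question \ref{Q:Eff} has a negative answer \cite{bz}. For oriented 4-manifolds, Lambert-Cole--Meier conjectured that genus is additive, and they observed that this would make it a homeomorphism invariant \cite{lcm}.

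We will show that, once nonorientable manifolds are admitted, the answer to all three questions is no:

\begin{CExotic}
Let $Q$ be homeomorphic but not diffeomorphic to $\RP^4$. Then $Q$ has no efficient trisection, and $g(Q)>g(\RP^4)=2$.
\end{CExotic}

\begin{CSum}
There is a closed 4-manifold $Y$ with $g(Y\#\CP^2)\leq g(Y)$, although $g(\CP^2)=1$.
\end{CSum}

Such manifolds $Q$ exist, by work of Cappell--Shaneson \cite{cs}. To our knowledge, these give the first closed 4-manifolds for which (\ref{E:Bound}) is known to be strict, and the first exotic pairs of closed 4-manifolds known to be distinguished by trisection genus. We do not settle any of the three questions for orientable manifolds.

The closest earlier results are the classifications of orientable trisections with $g=2$, by Meier--Zupan \cite{mz}, and with $k_1\geq g-1$, by Meier--Schirmer--Zupan \cite{msz}. No finite nontrivial fundamental group occurs in either. Like Meier--Zupan, we work with \emph{waves}, in the tradition of \cite{hot}. Reading intersections of curves with disks from reduced words goes back to Whitehead \cite{whitehead}, and our comparison of two trees is in the spirit of Guirardel's core \cite{guirardel}.

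The paper is organized as follows.
\begin{itemize}
\item \S\ref{S:General} collects examples and general properties of trisections.
\item \S\ref{S:Curves} associates three curves $\delta_1,\delta_2,\delta_3\subset\Sigma$ to any $(2;1,1,1)$-trisection.
\item \S\ref{S:Arcs} describes how each of these curves sits in the complement of another.
\item \S\ref{S:Comb} contains the main step. When $\pi_1(X)\cong\Z_2$, each curve controls the other two, and forces them to meet in exactly two points.
\item \S\ref{S:Main} uses this to reconstruct the trisection, which proves:
\begin{TMain}
Let $X$ be a closed 4-manifold with $\pi_1(X)\cong\Z_2$. If $X$ has a trisection of genus at most two, then $X$ is diffeomorphic to $\RP^4$. This trisection is unique up to diffeomorphism.
\end{TMain}
\item \S\ref{S:Exotic} deduces the two corollaries and considers other fundamental groups.
\end{itemize}

\section{Trisections and their efficiency}\label{S:General}

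\subsection{Simple examples of trisections}

\begin{example}\label{Ex:Small}
The complex projective plane has a $(1;0,0,0)$-trisection. Its handlebodies $H_i$ are solid tori whose meridians pairwise meet once. The nonorientable bundle $S^1\twx S^3$ has a $(1;1,1,1)$-trisection, in which $\Sigma$ is a Klein bottle. Trisections can be summed at points of their central surfaces, so
\[g(X\#X')\leq g(X)+g(X').\]
\end{example}

\begin{example}\label{Ex:RP4}
The real projective space $\RP^4$ has a $(2;1,1,1)$-trisection; see \cite{mn}. One can obtain it as follows. Write $\RP^4$ as the union of a neighborhood of $\RP^1$ and a disk bundle over $\RP^2$. Split $\RP^2$ into a disk and a M\"obius band $B$. The part of the bundle over the disk is a 2-handle, and the part over $B$ is a 1-handlebody of genus one. The attaching circle of the 2-handle has exterior $B\times S^1$, a twisted $I$-bundle over the torus. Drilling out one $I$-fiber leaves a handlebody of genus two. The usual passage from a handle decomposition to a trisection \cite{gk,msz} now applies.
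\end{example}

\subsection{General properties of trisections}

Inclusion--exclusion gives
\begin{equation}\label{E:Euler}
\chi(X)=2+g-k_1-k_2-k_3.
\end{equation}
Each inclusion $\partial X_i\to X_i$ induces an isomorphism on $\pi_1$. Hence van Kampen's theorem gives
\begin{equation}\label{E:Pushout}
\pi_1(X)=\pi_1(X_j)*_{\pi_1(H_i)}\pi_1(X_l),
\end{equation}
where both maps out of $\pi_1(H_i)$ are onto. In particular $\rank\pi_1(X)\leq k_i\leq g$ for each $i$.

Call $H_1\cup H_2\cup H_3$ the \textbf{spine} of the trisection. We will use three known theorems.

\begin{theorem}[Laudenbach--Po\'enaru \cite{lp}; Miller--Naylor \cite{mn} in the nonorientable case]\label{T:LP}
Every diffeomorphism of the boundary of a 4-dimensional 1-handlebody extends over the 1-handlebody. Consequently, a trisected closed 4-manifold is determined up to diffeomorphism by its spine.
\end{theorem}

\begin{theorem}[Haken \cite{haken}; see also {\cite[Chapter II]{jaco}}]\label{T:Haken}
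Let $\Sigma$ be a Heegaard surface in a closed 3-manifold, orientable or not. If the manifold contains a 2-sphere that bounds no ball, then it contains such a sphere meeting $\Sigma$ in a single circle.
\end{theorem}

\begin{theorem}[Nielsen \cite{nielsen}]\label{T:Nielsen}
An automorphism of the free group of rank two that acts trivially on the abelianization is inner.
\end{theorem}

\subsection{Efficiency when the fundamental group has order two}

\begin{prop}\label{P:Numbers}
Suppose $\pi_1(X)\cong\Z_2$.
\begin{enumerate}
\item Any trisection of $X$ of genus at most two is a $(2;1,1,1)$-trisection.
\item If $\chi(X)=1$, then a trisection of $X$ is efficient if and only if it has genus two.
\end{enumerate}
\end{prop}

\begin{proof}
The universal cover of $X$ has Euler characteristic at least 2, so $\chi(X)\geq1$. Also each $k_i\geq 1$. Both statements now follow from (\ref{E:Euler}).
\end{proof}

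\section{Three curves on the central surface}\label{S:Curves}

In \S\S\ref{S:Curves}--\ref{S:Comb}, fix a $(2;1,1,1)$-trisection of a closed 4-manifold $X$. The letters $i,j,l$ always denote the indices $1,2,3$ in some order.

\subsection{Cutting the Heegaard splittings}

Each $\partial X_i$ is a 2-sphere bundle over the circle, with the genus two Heegaard splitting $H_j\cup_\Sigma H_l$.

\begin{prop}\label{P:Delta}
There is a nonseparating two-sided curve $\delta_i\subset\Sigma$ that bounds a disk in $H_j$ and a disk in $H_l$. For any such curve, cutting $H_j$ and $H_l$ along these disks gives two solid tori whose meridians have algebraic intersection number $\pm1$.
\end{prop}

\begin{proof}
The manifold $\partial X_i$ is prime and contains a nonseparating sphere. By Theorem \ref{T:Haken}, it contains a nonseparating sphere that meets $\Sigma$ in one curve $\delta_i$. This curve is two-sided. It does not separate $\Sigma$, since otherwise both disks would separate their handlebodies and the sphere would separate.

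Given any such curve, cut $\partial X_i$ along the union of the two disks and fill in two balls. The result is a closed 3-manifold $M$ with a genus one Heegaard splitting, and $\pi_1(M)*\Z\cong\Z$. So $M$ is simply connected. Hence its two handlebodies are orientable, and their meridians have intersection number $\pm 1$.
\end{proof}

\subsection{Notation}

\begin{notation}\label{N:Cut}
Fix curves $\delta_1,\delta_2,\delta_3$ as in Proposition \ref{P:Delta}.
\begin{itemize}
\item $T_i$ is $\Sigma$ cut along $\delta_i$. It is a torus with two holes.
\item $\wh T_i$ is the closed torus obtained from $T_i$ by adding two disks, the \textbf{caps}.
\item For $j\neq i$, $D_{ji}\subset H_j$ is a disk bounded by $\delta_i$, and $V_{ji}$ is the solid torus obtained by cutting $H_j$ along $D_{ji}$. Thus $\partial V_{ji}=\wh T_i$, and the caps are the two sides of $D_{ji}$.
\item $\varphi_i\colon\pi_1(\partial X_i)\to\Z$ is the isomorphism that counts signed intersections with the co-oriented sphere $D_{ji}\cup D_{li}$. We use the same symbol for its restrictions to $H_j$, $H_l$ and $\Sigma$.
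\end{itemize}
\end{notation}

By Proposition \ref{P:Delta}, a meridian of $V_{ji}$ is a longitude of $V_{li}$. That is, it generates $\pi_1(V_{li})$.

\begin{obs}\label{O:Order}
Let $y\in\pi_1(H_l)$ be represented by the core of $V_{li}$. Then
\[\pi_1(X)\cong\Z/d\Z,\qquad\text{where }d=|\varphi_j(y)|.\]
\end{obs}

Indeed, the kernel of $\varphi_i$ on $\pi_1(H_l)$ is normally generated by $y$, and $\varphi_j$ maps $\pi_1(H_l)$ onto $\Z$. Now apply (\ref{E:Pushout}). In particular $d$ does not depend on the order of the indices.

\section{Returning arcs}\label{S:Arcs}

Note that $\delta_i$ and $\delta_j$ both bound disks in $H_l$. We first dispose of the case in which they are disjoint.

\begin{lemma}\label{L:Disjoint}
If $\delta_i\cap\delta_j=\varnothing$, then either $d=1$, or else $d=0$ and the two curves are isotopic.
\end{lemma}

\begin{proof}
The curve $\delta_j$ lies in $T_i$. It is null-homotopic in $H_l$, hence in $V_{li}$, because $\pi_1(V_{li})$ injects into $\pi_1(H_l)$. So in $\wh T_i$ it is either a meridian of $V_{li}$ or inessential. We can compute $d$ as the algebraic intersection of $\delta_j$ with a longitude of $V_{li}$ lying in $T_i$. In the first case this gives $d=1$. In the second case $d=0$, and $\delta_j$ bounds a disk in $\wh T_i$. Since $\delta_j$ does not separate $\Sigma$, this disk contains exactly one cap. So $\delta_j$ is isotopic to $\delta_i$.
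\end{proof}

\begin{convention}\label{Conv:Min}
Isotope $\delta_1,\delta_2,\delta_3$ so that they are pairwise transverse, without bigons or triple points. For the rest of \S\ref{S:Arcs} and throughout \S\ref{S:Comb}, assume that every two of them intersect. By Lemma \ref{L:Disjoint}, this is automatic when $d=2$.
\end{convention}

\begin{definition}
An arc of $\delta_j\cap T_i$ is \textbf{returning} if both of its ends lie on the same component of $\partial T_i$. Its \textbf{closure} is the simple closed curve in $\wh T_i$ obtained by joining its ends across the cap.
\end{definition}

\begin{lemma}\label{L:Return}
The curve $\delta_j$ has a returning arc at each of the two components of $\partial T_i$. The closure of every returning arc of $\delta_j\cap T_i$ is a meridian of $V_{li}$.
\end{lemma}

\begin{proof}
Each point of $\delta_i\cap\delta_j$ gives one endpoint on each component of $\partial T_i$, and so does each arc that is not returning. Therefore the two components carry the same number of returning arcs.

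Since $H_l$ is irreducible, we may assume that $D_{li}$ and $D_{lj}$ meet only in arcs. An arc that is outermost in $D_{lj}$ cuts off a disk lying in $V_{li}$. This gives a returning arc whose closure is null-homotopic in $V_{li}$. In particular, both components of $\partial T_i$ carry returning arcs.

Next, suppose that some returning arc $\alpha$ has inessential closure. Then $\alpha$ and a subarc of $\partial T_i$ cobound a disk in $\wh T_i$ that misses the interior of the cap at which $\alpha$ is based. There are no bigons, so this disk contains the other cap. The returning arcs at the other cap are disjoint from $\alpha$. They therefore lie in an annulus, with both ends on the same boundary circle, and an innermost one forms a bigon with $\delta_i$. This is a contradiction.

So all closures are essential. Closures of arcs based at different caps are disjoint, hence parallel in $\wh T_i$. As both caps occur, all closures are parallel. One of them is null-homotopic in $V_{li}$, so all of them are meridians.
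\end{proof}

\section{Combinatorics}\label{S:Comb}

This section proves that $|\delta_i\cap\delta_j|=2$ when $d=2$. By symmetry it suffices to treat $\delta_2$ and $\delta_3$. We work in the handlebody $H_1$, where these two curves bound disks, and we use $\delta_1$ to probe the disks.

\subsection{Notation}

\begin{notation}\label{N:H}
Abbreviate $H=H_1$, $F=\pi_1(H)$, $\gamma=\delta_1$, and
\begin{align*}
\delta&=\delta_3,&D&=D_{13},&V&=V_{13},&T&=T_3,&\varphi&=\varphi_3,\\
\delta'&=\delta_2,&D'&=D_{12},&V'&=V_{12},&T'&=T_2,&\varphi'&=\varphi_2.
\end{align*}
\end{notation}

Lemma \ref{L:Return} and Proposition \ref{P:Delta} give:

\begin{obs}\label{O:Slopes}
\leavevmode
\begin{enumerate}
\item The returning arcs of $\delta'\cap T$ close up to meridians of $V$.
\item The returning arcs of $\gamma\cap T$ close up to longitudes of $V$.
\item The returning arcs of $\gamma\cap T'$ close up to longitudes of $V'$.
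\end{enumerate}
In each case there are returning arcs at both caps.
\end{obs}

Let $\wt H$ be the universal cover of $H$. The lifts of $D$ cut $\wt H$ into \textbf{pieces}, each a universal cover of $V$. Let $\TT$ be the dual tree: its vertices are the pieces and its edges are the lifts of $D$. Define $\TT'$ in the same way from $D'$. The group $F$ acts on both trees.

Call a basis $(u,y)$ of $F$ \textbf{adapted} to $D$ if $y$ is represented by a core of $V$, and $u$ by a loop that crosses $D$ exactly once. Inverting $u$ or $y$, or replacing $u$ by $uy^{n}$, gives another adapted basis. In terms of an adapted basis, $\TT$ has a vertex for each coset $f\langle y\rangle$, and for each $f\in F$ it has an edge from $f\langle y\rangle$ to $fu\langle y\rangle$.

Let $\CC$ be the Cayley tree of $F$ with respect to $(u,y)$. Collapsing all of the $y$-edges turns $\CC$ into $\TT$. Thus the $u$-edges of $\CC$ correspond to the lifts of $D$, and the lines of $y$-edges correspond to the pieces.

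\subsection{The lifts of $\gamma$}

\begin{lemma}\label{L:Tight}
Each lift $\wt\gamma$ of $\gamma$ to $\wt H$ traces a bi-infinite path without backtracking in $\TT$, and also in $\TT'$. In particular, $\wt\gamma$ meets each lift of $D$, and each lift of $D'$, at most once.
\end{lemma}

\begin{proof}
The paths are bi-infinite because $\gamma$ meets both $\delta$ and $\delta'$. Suppose that $\wt\gamma$ crossed the same lift of $D$ twice in succession. The subarc between the crossings would project to a returning arc whose closure is null-homotopic in $V$. This contradicts Observation \ref{O:Slopes}(2). For $D'$, use Observation \ref{O:Slopes}(3).
\end{proof}

Each lift $\wt\gamma$ is preserved by a conjugate $f$ of the element of $F$ that $\gamma$ represents. By Lemma \ref{L:Tight}, the paths traced by $\wt\gamma$ are the axes of $f$ in $\TT$ and $\TT'$. Write $A(\wt\gamma)$ for the axis of $f$ in $\CC$. It projects onto the axis in $\TT$.

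\begin{obs}\label{O:Edge}
Let $\beta$ be a returning arc of $\gamma\cap T$. Let $\wt\beta$ be a lift of $\beta$ to a piece $\wt V$, and let $\wt\gamma$ be the lift of $\gamma$ containing $\wt\beta$. Then $A(\wt\gamma)$ contains exactly one $y$-edge of the line corresponding to $\wt V$. This gives a bijection between the lifts of $\beta$ to $\wt V$ and the edges of that line.
\end{obs}

Indeed, the closure of $\beta$ generates $\pi_1(V)$. So $\wt\beta$ joins two lifts of the same cap that differ by a generator of the stabilizer of $\wt V$. This stabilizer permutes the lifts of $\beta$ to $\wt V$ simply transitively, and it does the same to the edges of the line.

The next lemma is the reason that $\gamma$ can detect the returning arcs of $\delta'$.

\begin{lemma}\label{L:Probe}
Let $\alpha$ be a returning arc of $\delta'\cap T$, and let $\beta$ be a returning arc of $\gamma\cap T$ based at the other cap. Let $\wt\alpha$ be a lift of $\alpha$ to a piece $\wt V$, with its ends on the lift $\wt D$ of $D$. Then some lift $\wt\beta\subset\wt V$ of $\beta$ meets $\wt\alpha$. The lift of $\gamma$ containing $\wt\beta$ is disjoint from $\wt D$.
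\end{lemma}

\begin{proof}
The closures of $\alpha$ and $\beta$ are a meridian and a longitude of $V$, so they intersect. They are closed up in different caps, so $\alpha\cap\beta\neq\varnothing$. Lifting an intersection point gives $\wt\beta$.

The two ends of $\wt\beta$ lie on lifts of the cap at which $\beta$ is based. The disk $\wt D$ appears in $\partial \wt V$ exactly once, as a lift of the other cap. So the lift of $\gamma$ enters and leaves $\wt V$ through edges of $\TT$ other than $\wt D$. By Lemma \ref{L:Tight}, it never returns to $\wt V$.
\end{proof}

\subsection{Comparing the two trees}

\begin{lemma}\label{L:Three}
Suppose $d=2$. There are a basis $(u,y)$ adapted to $D$ and a lift $\wt D'$ of $D'$ with the following property. If a lift $\wt\gamma$ of $\gamma$ meets $\wt D'$, then $A(\wt\gamma)$ contains one of the three edges
\begin{equation}\label{E:Three}
[y^{-1},1],\qquad[1,u],\qquad[u,uy].
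\end{equation}
\end{lemma}

\begin{proof}
Start with any adapted basis. By Observation \ref{O:Order}, we have $\varphi'(y)=2$ after possibly inverting $y$. Since $\varphi'$ is onto, $\varphi'(u)$ is odd. After replacing $u$ by some $uy^n$, we have $\varphi'(u)=-1$. Set $z=uyu$. Then $(u,z)$ is a basis of $F$, and $\varphi'(z)=0$.

Let $(u',y')$ be a basis adapted to $D'$, so that $\varphi'(y')=0$ and $\varphi'(u')=\pm1$. By inverting these elements and multiplying $u'$ by a power of $y'$, we can arrange that $(u',y')$ and $(u,z)$ have the same image in the abelianization of $F$. By Theorem \ref{T:Nielsen}, the two bases are then conjugate. So we may identify $\TT'$ equivariantly with the tree that has a vertex for each coset $f\langle z\rangle$ and, for each $f\in F$, an edge $E_f$ from $f\langle z\rangle$ to $fu\langle z\rangle$. Let $\wt D'$ be the lift of $D'$ corresponding to $E_1$.

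Define an equivariant map $\CC\to\TT'$ as follows. Send the vertex $f$ to $f\langle z\rangle$, and send the edge $[f,fu]$ to $E_f$. Since $y=u^{-1}zu^{-1}$, we can send the edge $[f,fy]$ to the path that runs backward along $E_{fu^{-1}}$ and then backward along $E_{fy}$. The edges of $\CC$ whose images contain $E_1$ are precisely those in (\ref{E:Three}).

Let $f$ be the conjugate of $\gamma$ preserving $\wt\gamma$. The image of $A(\wt\gamma)$ in $\TT'$ is connected and $f$-invariant, so it contains the axis of $f$. If $\wt\gamma$ meets $\wt D'$, then that axis contains $E_1$.
\end{proof}

\begin{prop}\label{P:Two}
If $d=2$, then $|\delta_i\cap\delta_j|=2$ for all $i\neq j$.
\end{prop}

\begin{proof}
Take $(u,y)$ and $\wt D'$ from Lemma \ref{L:Three}. Let $e_0$ be the edge of $\TT$ that comes from $[1,u]$. Its endpoints are the pieces $\wt V_0$ and $\wt V_1$ corresponding to $\langle y\rangle$ and $u\langle y\rangle$. The other two edges in (\ref{E:Three}) lie on the lines corresponding to $\wt V_0$ and $\wt V_1$, respectively. Hence:
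\begin{equation}\label{E:Pass}
\text{every lift of $\gamma$ that meets $\wt D'$ passes through $\wt V_0$ or $\wt V_1$.}
\end{equation}

The circle $\partial\wt D'$ projects homeomorphically to $\delta'$. It traces a closed walk in $\TT$ of length $|\delta\cap\delta'|>0$.

\underline{Step 1:} The walk uses only the edge $e_0$.

Let $\wt V$ be a vertex of the walk that is farthest from the midpoint of $e_0$. Let $e$ be the edge at $\wt V$ that points toward this midpoint. Every other edge at $\wt V$ leads farther away, so the walk both enters and leaves $\wt V$ through $e$. Thus $\partial\wt D'$ contains a lift of a returning arc that lies in $\wt V$ and has its ends on $e$.

By Lemma \ref{L:Probe}, some lift $\wt\gamma$ meets $\partial\wt D'$ in $\wt V$ and does not cross $e$. If $\wt V$ were neither $\wt V_0$ nor $\wt V_1$, then $e$ would separate $\wt\gamma$ from both of these pieces, contrary to (\ref{E:Pass}). So $\wt V$ is an endpoint of $e_0$. By the choice of $\wt V$, so is every vertex of the walk.

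\underline{Step 2:} The walk has length two.

By Step 1, $\partial\wt D'$ consists of lifts of returning arcs, lying alternately in $\wt V_0$ and $\wt V_1$, with all of their ends on $e_0$. Those in $\wt V_0$ project to arcs based at a single cap. Fix one returning arc $\beta$ of $\gamma\cap T$ based at the other cap.

Let $\wt\alpha$ be any arc of $\partial \wt D'$ in $\wt V_0$. By Lemma \ref{L:Probe}, it meets a lift $\wt\beta\subset\wt V_0$ of $\beta$, and the lift $\wt\gamma\supset\wt\beta$ does not cross $e_0$. Hence $A(\wt\gamma)$ contains neither $[1,u]$ nor $[u,uy]$. By Lemma \ref{L:Three}, it contains $[y^{-1},1]$. By Observation \ref{O:Edge}, this determines $\wt\beta$ independently of $\wt\alpha$.

So a single lift of $\gamma$ meets every arc of $\partial\wt D'$ in $\wt V_0$. That lift meets $\wt D'$ at most once, by Lemma \ref{L:Tight}. Therefore $\partial \wt D'$ has exactly one arc in $\wt V_0$, and $|\delta\cap\delta'|=2$.
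\end{proof}

\section{Reconstructing the trisection}\label{S:Main}

\subsection{The first handlebody}

We keep Notation \ref{N:H}.

\begin{lemma}\label{L:Bundle}
If $d=2$, then $H$ is the total space of a nontrivial $I$-bundle over a one-holed torus $P$, and $\gamma$ is the core of the annulus lying over $\partial P$.
\end{lemma}

\begin{proof}
By Proposition \ref{P:Two}, $\gamma\cap T$ consists of two arcs. By Observation \ref{O:Slopes}(2), these are returning arcs, one at each cap, and their closures are two disjoint longitudes of $V$. We may therefore identify $V$ with $R\times I$, where $R$ is an annulus, so that:
\begin{itemize}
\item the two closures are the components of $\partial R\times\{\frac12\}$;
\item each cap has the form $J\times I$ for an arc $J\subset\partial R$, with one such arc on each component of $\partial R$.
\end{itemize}
We recover $H$ by gluing one cap to the other. The gluing matches the two points of $\gamma$ on the boundary of one cap with the two points on the other. Any such map of squares is isotopic, respecting these points, to one that preserves the $I$-fibers.

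Thus $H$ is an $I$-bundle over a surface $P$, obtained from $R$ by identifying the two arcs $J$, and $\gamma$ is the core of the annulus over $\partial P$. So $P$ is a one-holed torus or a one-holed Klein bottle.

The curve $\gamma$ bounds a disk in $H_2\subset\partial X_3$ and a disk in $H_3\subset\partial X_2$. Hence $\varphi(\gamma)=\varphi'(\gamma)=0$. The homomorphisms $\varphi$ and $\varphi'$ on $F$ are linearly independent, since $\varphi\neq0$ and $\varphi(y)=0\neq\varphi'(y)$. So $\partial P$ is null-homologous in $P$, which rules out the Klein bottle. Finally, the bundle is nontrivial because $\gamma$ does not separate $\Sigma$.
\end{proof}

\subsection{Proof of the main result}

\begin{theorem}\label{T:Main}
Let $X$ be a closed 4-manifold with $\pi_1(X)\cong\Z_2$. If $X$ has a trisection of genus at most two, then $X$ is diffeomorphic to $\RP^4$. This trisection is unique up to diffeomorphism.
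\end{theorem}

\begin{proof}
By Proposition \ref{P:Numbers}, we have a $(2;1,1,1)$-trisection with $d=2$. In view of Example \ref{Ex:RP4} and Theorem \ref{T:LP}, it suffices to show that any two such trisections have diffeomorphic spines.

Take $P$ from Lemma \ref{L:Bundle}, let $\wh P$ be the closed torus obtained by filling its hole, and set
\[\Lambda=H_1(P;\Z)=H_1(\wh P;\Z)\cong\Z^2.\]
Let $L\subset\Lambda$ be the index two subgroup over which the $I$-bundle is trivial. Attaching a 2-handle to $H$ along $\gamma$ produces the corresponding $I$-bundle $E$ over $\wh P$. Its boundary is $\wh T_1$, which double covers $\wh P$. This identifies $H_1(\wh T_1;\Z)$ with $L$.

Let $\mu,\lambda\in L$ be the classes of the meridians of $V_{21}$ and $V_{31}$. By Proposition \ref{P:Delta}, they form a basis of $L$. The manifold $\partial X_3=H_1\cup H_2$ is the Dehn filling of $E$ along $\mu$, so $\Lambda/\langle\mu\rangle\cong\Z$. Likewise $\Lambda/\langle\lambda\rangle\cong\Z$. Thus neither $\mu$ nor $\lambda$ is divisible by 2 in $\Lambda$. Since $L$ has index two, it follows that
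\[\Lambda=\Z\,\mu\oplus\Z\,\frac{\mu+\lambda}2.\]

Now take a second such trisection, with corresponding data $P^*,\Lambda^*,L^*,\mu^*,\lambda^*$. By the last formula, there is an isomorphism $\Lambda\to\Lambda^*$ sending $\mu$ to $\mu^*$ and $\lambda$ to $\lambda^*$. It sends $L$ to $L^*$. Every isomorphism between the first homology groups of two one-holed tori is induced by a diffeomorphism. The resulting diffeomorphism $P\to P^*$ respects the classes of the $I$-bundles, so it lifts to a diffeomorphism $H_1\to H_1^*$ taking $\delta_1$ to $\delta_1^*$.

Extend this map over neighborhoods of the disks $D_{21}\subset H_2$ and $D_{31}\subset H_3$. What remains of $H_2$ and $H_3$ are the solid tori $V_{21}$ and $V_{31}$. Their meridians are sent to meridians, so the map extends over them as well. Hence the two spines are diffeomorphic.
\end{proof}

\section{Exotic manifolds and connected sums}\label{S:Exotic}

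Cappell--Shaneson constructed closed 4-manifolds that are homotopy equivalent but not diffeomorphic to $\RP^4$ \cite{cs}; see also Fintushel--Stern \cite{fs}. Every smooth homotopy $\RP^4$ is homeomorphic to $\RP^4$, by the topological classification in \cite{hkt}. So the following statement is not vacuous.

\begin{cor}\label{C:Exotic}
Let $Q$ be homeomorphic but not diffeomorphic to $\RP^4$. Then $Q$ has no efficient trisection, and $g(Q)>g(\RP^4)=2$.
\end{cor}

\begin{proof}
Example \ref{Ex:RP4} and Proposition \ref{P:Numbers}(1) give $g(\RP^4)=2$. Theorem \ref{T:Main} gives $g(Q)\geq3$. Since $\chi(Q)=1$, Proposition \ref{P:Numbers}(2) shows that no trisection of $Q$ is efficient.
\end{proof}

In the terms of Definition \ref{D:Eff}, every trisection of $Q$ has efficiency at most $\frac23$. Together with Theorem \ref{T:Main}, this answers the analogues for $\RP^4$ of Kindred's two questions about $T^4$, with uniqueness understood up to diffeomorphism.

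To pass from exotic pairs to connected sums, we follow the observation of Lambert-Cole--Meier \cite{lcm}. We use a theorem of Gompf \cite{gompf}: two homeomorphic closed nonorientable smooth 4-manifolds become diffeomorphic after connected sum with sufficiently many copies of $S^2\twx S^2\cong\CP^2\#\overline{\CP}{}^2$.

\begin{cor}\label{C:Sum}
There is a closed 4-manifold $Y$ with $g(Y\#\CP^2)\leq g(Y)$, although $g(\CP^2)=1$.
\end{cor}

\begin{proof}
Take $Q$ as in Corollary \ref{C:Exotic}, and set $Y_0=Q$ and $Y_{s+1}=Y_s\#\CP^2$. Each $Y_s$ is nonorientable, so the orientation of the summand $\CP^2$ is immaterial. By Gompf's theorem, there is an $n>0$ such that $Y_{2n}$ is diffeomorphic to the connected sum of $\RP^4$ with $2n$ copies of $\CP^2$. Therefore
\[g(Y_{2n})\leq 2+2n<g(Y_0)+2n.\]
So $g(Y_{s+1})\leq g(Y_s)$ for some $s<2n$. Finally, $g(\CP^2)=1$ by Example \ref{Ex:Small} and (\ref{E:Bound}).
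\end{proof}

Note that $Y_{2n}$ has an efficient trisection, although its summand $Q$ has none.

The same method applies to infinite fundamental groups. It leaves only one family of groups undecided in genus two.

\begin{prop}\label{P:Others}
Let $X$ be a closed nonorientable 4-manifold with $g(X)\leq2$. Then either $\pi_1(X)$ is finite cyclic of even order at least four, or $X$ is diffeomorphic to one of
\[S^1\twx S^3,\qquad (S^1\twx S^3)\#(S^1\twx S^3),\qquad (S^1\twx S^3)\#\CP^2,\qquad \RP^4.\]
\end{prop}

\begin{proof}
Fix a trisection of genus $g\leq2$. Since $\pi_1(X)$ has a subgroup of index two, each $k_i\geq1$.

Suppose first that some $k_i$ equals $g$, say $k_1=g$. The surjections from $\pi_1(H_2)$ and $\pi_1(H_3)$ to $\pi_1(\partial X_1)$ are then maps between free groups of equal rank, hence isomorphisms. By Dehn's lemma, the same curves in $\Sigma$ bound disks in $H_2$ and in $H_3$. So the spine is that of the trisection of the double of $X_3$ in which the first piece is a neighborhood of $H_2$. By Theorem \ref{T:LP}, $X$ is this double, which is one of the first two manifolds listed.

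Otherwise we have a $(2;1,1,1)$-trisection, and $d$ is even. The case $d=2$ is Theorem \ref{T:Main}, so it remains to treat $d=0$.

Suppose that every two of the curves $\delta_i$ intersect, as in Convention \ref{Conv:Min}. Since $\varphi'(y)=0$, we can choose bases adapted to $D$ and to $D'$ with the same image in the abelianization of $F$. By Theorem \ref{T:Nielsen}, the trees $\TT$ and $\TT'$ are then equivariantly isomorphic. So for a lift $\wt D'$ of $D'$, there is an edge $e_0$ of $\TT$ such that every lift of $\gamma$ meeting $\wt D'$ crosses $e_0$. Choose $\wt V$ and $e$ as in Step 1 of the proof of Proposition \ref{P:Two}. Lemma \ref{L:Probe} gives a lift of $\gamma$ that meets $\wt D'$ in $\wt V$ and does not cross $e$. It therefore does not cross $e_0$, which is a contradiction.

Hence two of the curves can be made disjoint, and by Lemma \ref{L:Disjoint} they are isotopic. So one nonseparating curve bounds a disk in each $H_i$. Cutting along these disks gives three solid tori. By Proposition \ref{P:Delta} their meridians pairwise meet once, so they form the spine of the genus one trisection of $\CP^2$. The original spine is the connected sum of this one with the spine of a $(1;1,1,1)$-trisection. As $X$ is nonorientable, Theorem \ref{T:LP} gives $X\cong(S^1\twx S^3)\#\CP^2$.
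\end{proof}

The Euler characteristic does not exclude the remaining groups. For instance, the quotient of $S^2\times S^2$ by the free action generated by $(p,q)\mapsto(q,-p)$ has $\chi=1$ and fundamental group $\Z_4$. We leave the following questions open.

\begin{question}
For which even $d\geq4$ is there a genus two trisection with fundamental group $\Z_d$?
\end{question}

\begin{question}
What is the trisection genus of a Cappell--Shaneson $\RP^4$? Can the difference between the two sides of (\ref{E:Bound}) be arbitrarily large?
\end{question}

\begin{question}
Is there an \emph{orientable} closed 4-manifold with no efficient trisection?
\end{question}

\end{document}
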